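\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\str}{\mathop{\rm str}\nolimits}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\pp}[1]{(\ref{#1})}

\begin{document}

\begin{center}
{\LARGE\bf Odd bi-Hamiltonian structures\\[0.2cm]
and fermionic flows of two-dimensional\\[0.3cm]
fermionic Toda lattice hierarchies}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We answer three questions on the two-dimensional fermionic
$(K^+,K^-)$-Toda lattice hierarchies left open by Gribanov,
Kadyshevsky and Sorin. For odd Lax operators we construct a second
Hamiltonian structure. It is odd and cubic, and it becomes compatible
with the first one only after the Dirac reduction. For the $N=(1|1)$
supersymmetric hierarchy it is local. For Lax operators of opposite
parities we find two local Poisson brackets, one even and one odd,
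which together generate all the bosonic flows. We show that each
fermionic flow is Hamiltonian for a suitable odd bracket, in general
nonlocal, and that one logarithmic functional serves as the
Hamiltonian of all of them. Finally, we prove that no local Poisson
bracket generates two independent fermionic flows from local
Hamiltonians, and that no even local bracket generates even one. The
bound is attained whenever $K^+=1$ or $K^-=1$.
\end{abstract}

\section{Introduction}

The two-dimensional (2D) Toda lattice (TL) hierarchy \cite{UT} has a
supersymmetric extension due to Ikeda \cite{Ik}. Gribanov, Kadyshevsky
and Sorin \cite{GKS} embedded it into the family of fermionic
$(K^+,K^-)$-TL hierarchies. These are defined by two Lax operators
whose orders, and hence parities, are $K^+$ and $K^-$. The $N=(1|1)$
hierarchy of Ikeda is the case $K^+=K^-=1$.

For two even Lax operators a bi-Hamiltonian structure was obtained in
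\cite{GKS}. For two odd operators a single odd bracket was found, and
only the bosonic flows were put in Hamiltonian form. Three problems
were posed there: to find a second Hamiltonian structure for odd
operators, to treat operators of opposite parities, and to describe
the fermionic flows in Hamiltonian terms. To our knowledge they have
remained open; the later work \cite{Li} deals with symmetries of the
even hierarchies. In the present paper we give the following answers.

\begin{enumerate}
\item For all odd $K^\pm$ the bosonic flows are bi-Hamiltonian, and
the first bracket is that of \cite{GKS}. The second bracket is local
for $K^\pm=1$. For larger orders it involves inverse difference
operators, as does the reduced second bracket of \cite{GKS} for even
$K^+>2$.
\item For opposite parities there are two local brackets. Both are
preserved by all the bosonic flows, and each generates one of the two
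series of these flows.
\item Each fermionic flow is generated, through its own odd bracket,
by one and the same even functional. No local bracket generates two
independent fermionic flows from local Hamiltonians.
\end{enumerate}

Several earlier ideas enter the construction. Cubic $R$-matrix
brackets on associative algebras are due to Li and Parmentier
\cite{LP} and to Oevel and Ragnisco \cite{OR}. Carlet \cite{Carlet}
found the $R$-matrix of the bosonic 2D TL hierarchy, reduced the cubic
bracket and showed that the nonlocal terms cancel for first-order
operators; see \cite{Wu} for bosonic operators of higher order. Our
verification of the Jacobi identity adapts the method of Lagrangian
splittings of Lu and Yakimov \cite{LY} and of Li-Bland and Meinrenken
\cite{LBM}.

There are also related results for continuous systems. An odd bracket
for the bosonic flows of the super KP hierarchy was given in
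\cite{GP}. An odd bi-Hamiltonian structure with a cubic operator was
found for the supersymmetric Sawada--Kotera equation in \cite{Pop}.
Fermionic flows with nonlocal Hamiltonians appear in \cite{St}.

The paper is organized as follows. In Sec.~2, we fix the notation and
recall the hierarchy. In Sec.~3, we introduce a family of brackets for
operators of arbitrary parities and compute the obstruction to their
Jacobi identity. In Sec.~4, we remove the obstruction by the Dirac
reduction and solve the first two problems. Sec.~5 is devoted to the
fermionic flows, and Sec.~6 lists what remains open. The longer
calculations are collected in the Appendices.

\section{Space of difference operators}

We consider operators $\OO=\sum_k\OO_k\Lambda^k$, $\Lambda=e^\partial$,
whose coefficients are bosonic or fermionic functions of the site
$j\in\mathbb Z$. The shift of functions is denoted by
$(Sf)_j=f_{j+1}$. The parity of $f\Lambda^k$ is $d_f+k$ mod~2, and the
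involution $*$ changes the sign of the fermionic coefficients. Let
${\sf g}^+$ (${\sf g}^-$) be the space of operators in which the powers
of $\Lambda$ are bounded from above (below), and let
${\sf g}^0={\sf g}^+\cap{\sf g}^-$. Subscripts such as $\OO_{\ge0}$
denote the projections onto the indicated powers.

It is convenient to absorb the involution into the product by setting
$\OO\circ\widetilde\OO=\OO^{*(d_{\widetilde\OO})}\widetilde\OO$, where
$*(n)$ is the $n$-fold involution. Explicitly,
\begin{equation}\label{prod}
(f\Lambda^k)\circ(g\Lambda^l)=(-1)^{d_f(d_g+l)}f\,(S^kg)\,\Lambda^{k+l}.
\end{equation}
This product is associative. Its powers are the composite operators
$\OO^s_*$ of \cite{GKS}, and its supercommutator is the generalized
graded bracket $[\OO^{*(d_{\widetilde\OO})},\widetilde\OO\}$ of
\cite{KS}. \emph{From now on operators are always multiplied by the
rule \pp{prod}}, the sign $\circ$ is omitted, and $[A,B]=AB-BA$ for
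all parities. For an odd constant $\ep$ one has
$\OO\ep=(-1)^{d_\OO}\ep\OO$, and $\OO\ep$ is obtained by multiplying
all the coefficients of $\OO$ by $\ep$ from the left.

The supertrace is $\str\OO=\sum_j(-1)^j\OO_{0,j}$. The supercommutator
of $f\Lambda^k$ and $g\Lambda^{-k}$ equals
\begin{equation}\label{res}
\pm\bigl(1-(-S)^{-k}\bigr)(f\,S^kg).
\end{equation}
It lies in the image of $1+S$, so the supertrace vanishes on
supercommutators.

The phase space $\N$ of the hierarchy consists of the pairs
$L=(L^+,L^-)$,
\begin{equation}\label{Lax}
L^+=\Lambda^{K^+}+\sum_{k\ge1}u_k\Lambda^{K^+-k},\qquad
L^-=\sum_{k\ge0}v_k\Lambda^{k-K^-},\qquad K^\pm\ge1,
\end{equation}
where $u_k,v_k$ have parity $k$ and $v_0$ is invertible. We have
imposed the reduction $u_0=1$ of \cite{GKS}. Every even operator $E$,
possibly infinite in both directions, defines an even vector field on
$\N$:
\begin{equation}\label{dE}
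\delta_EL^+=-[E_{<0},L^+],\qquad \delta_EL^-=[E_{\ge0},L^-].
\end{equation}
In this notation the Lax equations of \cite{GKS} read
\begin{equation}\label{flows}
\ep D^\pm_s=\pm\,\delta_{(L^\pm)^s\ep},\qquad s\ge1,
\end{equation}
where $\ep$ is a constant of parity $sK^\pm$. The flow $D_s^\pm$ is
fermionic if $sK^\pm$ is odd and bosonic otherwise. We put
$D^\pm_0=0$. The algebra of the flows is \cite{GKS}
\begin{equation}\label{alg}
[D^\pm_s,D^\pm_p\}=\bigl(1-(-1)^{spK^\pm}\bigr)D^\pm_{s+p},\qquad
[D^+_s,D^-_p\}=0 .
\end{equation}

A function $f_j$ is called \emph{local} if, for some $r$ independent
of $j$, it is an analytic function of the fields $u_{k,i},v_{k,i}$ with
$k\le r$ and $|i-j|\le r$. Explicit dependence on $j$ is allowed. A
local functional is a formal sum $f=\sum_jf_j$. Two functionals are
identified if their derivatives with respect to all the fields
coincide. A bracket is local if its Poisson tensor is a matrix of
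finite difference operators with local coefficients.

A gradient of a functional $f$ of parity $d$ is a covector
$X=(X^+,X^-)$, with $X^\pm\in{\sf g}^\pm$ of parity $d+K^\pm$, such that
\[
\delta f=\langle X,\delta L\rangle:=\str(X^+\delta L^++X^-\delta L^-).
\]
With any covector we associate the operators
\begin{equation}\label{C}
C^\alpha=(-1)^{K^\alpha(d+1)}L^\alpha X^\alpha-X^\alpha L^\alpha
\quad(\alpha=\pm),\qquad C=C(X)=C^++C^- .
\end{equation}
For even $A$ they satisfy
$\str(X^\alpha[A,L^\alpha])=\str(C^\alpha A)$. Hence
\begin{equation}\label{G}
\delta_Ef=\str(GE),\qquad G=C^-_{\le0}-C^+_{>0}\in{\sf g}^0 .
\end{equation}

We handle the signs by the usual even rules \cite{DM}. If auxiliary
odd constants are admitted, a bracket of parity $d$ is determined by
its values on the functionals of parity $d$. On these, the graded
symmetry and the graded Jacobi identity become the ordinary
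antisymmetry and Jacobi identity. We write $\{f,g\}=V_gf$, where $V_g$
is the even vector field generated by $g$, so that
$[V_f,V_g]=-V_{\{f,g\}}$. A functional $q$ generates a fermionic flow
$D$ if $V_{\ep q}=\ep D$ for odd $\ep$. Apart from such auxiliary
factors, all brackets and Hamiltonians have complex coefficients.

\section{R-matrix formalism for arbitrary parities}

In this section, $L^\pm\in{\sf g}^\pm$ have the parities $K^\pm$ but
are of unrestricted order. We fix the parity $d$ of the bracket and
four numbers $a_\pm,b_\pm$ such that
\begin{equation}\label{par}
a_+b_+=a_-b_-=:\kappa,\qquad
a_\alpha=b_\alpha=0\ \ \mbox{if}\ \ K^\alpha\ne d\ {\rm mod}\ 2 .
\end{equation}
Put $\phi^\alpha(Y)=a_\alpha Y+b_\alpha L^\alpha YL^\alpha$ and
$E=\phi^+(X^+)-\phi^-(X^-)$. We define the bracket
$\{f,g\}=\langle\nabla f,P\nabla g\rangle$ by
\begin{equation}\label{P}
\begin{aligned}
(PX)^+&=-[E_{<0},L^+]-\phi^+(C_{\le0}),\\
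(PX)^-&=[E_{\ge0},L^-]-\phi^-(C_{>0}).
\end{aligned}
\end{equation}
For $a_\pm=1$, $b_\pm=0$ this is the first Poisson tensor of
\cite{GKS}. For $a_\pm=0$, $b_\pm=1$ it is the graded counterpart of
the cubic tensor of \cite{Carlet}.

If $\phi^\alpha\ne0$, then $X^\alpha$ is even and
$C^\alpha=[L^\alpha,X^\alpha]$. So in all cases
\begin{equation}\label{stab}
[\phi^\alpha(X^\alpha),L^\alpha]+\phi^\alpha(C^\alpha)=0,
\end{equation}
and \pp{P} can also be written as
\begin{equation}\label{P2}
\begin{gathered}
(PX)^\pm=[A,L^\pm]\pm\phi^\pm(B),\\
A=\phi^+(X^+)_{\ge0}+\phi^-(X^-)_{<0},\qquad B=C^+_{>0}-C^-_{\le0}.
\end{gathered}
\end{equation}

For an antisymmetric tensor the second derivatives of $f,g,h$ cancel
in the cyclic sum of $\{\{f,g\},h\}$. What remains is the value on
their gradients of
\[
J(X,Y,Z)=\partial_{PZ}\langle X,PY\rangle+\mbox{c.p.}
\]
Here $\partial_V$ is the derivative with respect to $L$ along $V$ at
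fixed covectors, and c.p.\ stands for the cyclic permutations.

\medskip\noindent{\bf Theorem 1.} Under the conditions \pp{par}:\\
a) the tensor $P$ is antisymmetric;\\
b) with $C_0$ the coefficient of $\Lambda^0$ in $C$,
\begin{equation}\label{J}
J(X,Y,Z)=-\kappa\,\str\bigl(C_0(X)\,[C_0(Y),C_0(Z)]\bigr);
\end{equation}
c) if $a_\alpha=b_\alpha=0$, the bosonic flows $D^\alpha_s$ preserve $P$;\\
d) if $K^\alpha=d$ mod 2 and $(s-1)K^\alpha$ is even, then
$H^\alpha_s=\frac1s\str(L^\alpha)^s$ has a gradient with $C^\pm=0$ and
generates the flow $a_\alpha D^\alpha_{s-1}+b_\alpha D^\alpha_{s+1}$.

\medskip\noindent{\bf Proof.} Items a)--c) are proved in Appendix A.\\
d). The gradient is $X^\alpha=(L^\alpha)^{s-1}$, $X^{-\alpha}=0$. Hence
$C^\pm=0$ and $PX=\delta_EL$ with
$E=\alpha\bigl(a_\alpha(L^\alpha)^{s-1}+b_\alpha(L^\alpha)^{s+1}\bigr)$.
It remains to compare this with \pp{flows}. $\blacksquare$
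\medskip

For $d=0$ the functions $C_0$ commute and \pp{J} vanishes, as in the
bosonic theory. For $d=1$ they anticommute, and \pp{J} vanishes
identically only if $\kappa=0$. Thus for odd operators the linear and
the cubic brackets are both Poisson, but they are \emph{not}
compatible on the whole space of operators.

\section{Bi-Hamiltonian structure of the 2D fermionic
$(K^+,K^-)$-TL hierarchy}

In this section, we reduce $P$ to $\N$. The gradient of a functional on
$\N$ is defined up to \emph{conormal} terms, namely the powers
$\le-K^+$ in $X^+$ and the powers $>K^-$ in $X^-$. We denote by $x$
the gradient without such terms. We call a covector $X$
\emph{admissible} if $PX$ is tangent to $\N$. By \pp{P} this means
\begin{equation}\label{adm}
b_+C_m=0\quad(-K^+\le m\le0),\qquad b_-C_m=0\quad(0<m<K^-).
\end{equation}

Following Dirac, we add to $x$ the powers $-K^+,\dots,-2K^+$ in $X^+$
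and the powers $K^-+1,\dots,2K^--1$ in $X^-$. Their coefficients are
found from
\begin{equation}\label{con}
C_m(X)=0,\qquad -K^+\le m<K^- .
\end{equation}
The equations with $m\le0$ form a triangular system for the unknowns in
$X^+$, with the diagonal entries $\pm S^{K^+}\pm1$. Those with $m>0$
form a triangular system for the unknowns in $X^-$, with the diagonal
entries $\pm v_0S^{-K^-}\pm(S^{m+K^-}v_0)$. These operators are
invertible in the algebra of nonlocal functions defined in Appendix C.
This gives a unique solution $X(x)$, and we set
\begin{equation}\label{Phat}
\widehat Px=PX(x).
\end{equation}
Since \pp{con} does not contain $a_\pm,b_\pm$, the tensor $\widehat P$
is linear in these parameters.

Inverse operators require a choice of summation constants, which we
make in the customary way. We say that $g$ generates the vector field
$PX$ if $X$ is an admissible gradient of $g$ whose coefficients are
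local and depend explicitly on $j$ at most polynomially. In the local
cases of item b) below this vector field is simply $\widehat Px$.

\medskip\noindent{\bf Theorem 2.} a) Under the conditions \pp{par},
$\widehat P$ is a Poisson tensor on $\N$.\\
b) If $K^\alpha=1$ for every $\alpha$ with $b_\alpha\ne0$, then
$\widehat P$ is local and polynomial in the fields.\\
c) Let $K^+$ and $K^-$ be odd. The odd brackets $\{\,,\}_1$ with
$a_\pm=1$, $b_\pm=0$ and $\{\,,\}_2$ with $a_\pm=0$, $b_\pm=1$ are
compatible. The Hamiltonians $H^\pm_{2n-1}$ are in involution for both
of them, and
\begin{equation}\label{Lenard}
D^\pm_{2n}=\{\,\cdot\,,H^\pm_{2n+1}\}_1=\{\,\cdot\,,H^\pm_{2n-1}\}_2,
\qquad n\ge1 .
\end{equation}
d) Let $K^\pm$ be arbitrary, in particular of opposite parities. For
$\alpha=\pm$ let $\{\,,\}^\alpha$ be the bracket with $a_\alpha=1$ and
the other three parameters equal to zero. It is a local Poisson
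bracket of parity $K^\alpha$, it is preserved by all the bosonic
flows, and every bosonic flow $D^\alpha_s$ equals
$\{\,\cdot\,,H^\alpha_{s+1}\}^\alpha$.

\medskip\noindent{\bf Proof.} a). Let $X,Y,Z$ be the solutions of
\pp{con} for field-independent $x,y,z$. Since $X-x$ is conormal and $PY$
is tangent, $\langle x,\widehat Py\rangle=\langle X,PY\rangle$. So
$\widehat P$ is antisymmetric. Differentiating along $V=PZ$ we get
\[
\partial_V\langle x,\widehat Py\rangle=
\langle\partial_VX,PY\rangle-\langle\partial_VY,PX\rangle+
\langle X,(\partial_VP)Y\rangle .
\]
The first two terms vanish, because $\partial_VX$ and $\partial_VY$ are
conormal. The cyclic sum of the last term is $J(X,Y,Z)$. It is zero by
\pp{J} and by \pp{con} with $m=0$.

b). By \pp{P2}, conormal terms do not contribute to $B$, and they
contribute to $A$ only through
$b_+(L^+X^+L^+)_{\ge0}+b_-(L^-X^-L^-)_{<0}$. Those of $X^\alpha$
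therefore drop out if $b_\alpha=0$, and those of $X^-$ also drop out if
$K^-=1$.

It remains to treat $X^+$ for $K^+=1$, $b_+\ne0$. Writing
$X^+=x^++\chi\Lambda^{-1}+\zeta\Lambda^{-2}$ we bring \pp{con} to the
form
\begin{equation}\label{chi}
(1+S)\chi=-C_0(x),\qquad
(S-1)\zeta=\chi\,(u_1-S^{-1}u_1)-C_{-1}(x).
\end{equation}
By \pp{res}, $\chi$ is a difference polynomial, and hence so is
$(S-1)\zeta$. The contribution of $\zeta$ to $(PX)^\pm$ is
$b_+[S\zeta,L^\pm]$. It contains only the differences
$(1-S^k)S\zeta$, which are finite sums of shifts of $(S-1)\zeta$. Thus
$\widehat P$ is local.

Any admissible gradient satisfies \pp{chi}, and its lower powers do not
contribute to \pp{P2}. The kernel of $1+S$ on local functions consists
of the constant multiples of $(-1)^j$, which are not polynomial in $j$.
Hence $PX=\widehat Px$ for the gradients specified before the Theorem.

c). Any linear combination of the two brackets has $a_+=a_-$ and
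$b_+=b_-$, so it is Poisson by a). The gradients of Theorem 1d) are
admissible, which gives \pp{Lenard}. By \pp{G} the Hamiltonians are
annihilated by all $\delta_E$, so they are in involution.

d). Here $b_\pm=0$. All covectors are admissible and conormal terms
drop out, so $\widehat P$ is the restriction of $P$. The bosonic flows
$D^\alpha_s$ are Hamiltonian by Theorem 1d), and hence preserve the
bracket. The bosonic flows $D^{-\alpha}_s$ preserve it by
Theorem~1c). $\blacksquare$
\medskip

At the price of locality, one can also describe all the bosonic flows
of any hierarchy by a single pair of brackets. The substitution
$L^\pm=(\ell^\pm)^{K^\pm}$, with $\ell^\pm$ of the first order, commutes
with all $\delta_E$ and is invertible in the sense of Appendix C. It
identifies $D^\pm_s$ with the flow $D^\pm_{sK^\pm}$ of the $(1,1)$
hierarchy. So \pp{Lenard} for $\ell^\pm$ is a bi-Hamiltonian form of
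all the bosonic flows, whatever the parities of $K^\pm$. The brackets
and the Hamiltonians are then local in the coefficients of $\ell^\pm$
rather than in those of $L^\pm$.

\section{Hamiltonian description of the fermionic flows}

To generate a fermionic flow by an odd bracket one needs an even
Hamiltonian. The supertraces of the even powers of an odd operator are
of no use, since they vanish. We take instead
\begin{equation}\label{Q}
Q=\sum_j\gamma_j\ln v_{0,j},\qquad
\gamma_j=\begin{cases}(-1)^j,&K^-\ \mbox{odd},\\
-2j(-1)^j/K^-,&K^-\ \mbox{even}.\end{cases}
\end{equation}
In both cases $\gamma_j-\gamma_{j+K^-}=2(-1)^j$. Since
$\delta_E\ln v_0=(1-S^{-K^-})E_0$, we find
\begin{equation}\label{dQ}
\delta_EQ=2\str E .
\end{equation}
The next statement, proved in Appendix B, shows that a local conserved
quantity can vary under $\delta_E$ only in this way.

\medskip\noindent{\bf Lemma.} The bosonic flows are linearly
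independent. If a local functional $f$ is conserved by some nonzero
finite linear combination of them, then there is a number $c$ such
that $\delta_Ef=c\,\str E$ for all $E$. If $f$ is odd, then $c=0$.

\medskip\noindent{\bf Theorem 3.} a) Let $d=1$ and $a_\pm=0$. Then $Q$
generates through $\widehat P$ the fermionic flow
$b_+D^+_1-b_-D^-_1$. In particular, if $K^\alpha=1$, then $D^\alpha_1$
has a local Hamiltonian with respect to a local Poisson bracket, for
any $K^{-\alpha}$.\\
b) Every fermionic flow $D^\alpha_s$ is generated by $Q$ through an odd
Poisson bracket. This is the bracket of item a) with $b_\alpha=\alpha$,
$b_{-\alpha}=0$, written for the operators $(L^\alpha)^s$ and
$L^{-\alpha}$.\\
c) Take any local Poisson bracket on $\N$. The finite linear
combinations of the fermionic flows which have local Hamiltonians form
a space of dimension at most one. This space is zero if the bracket is
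even. It is also zero for the brackets \pp{Phat} with $b_\pm=0$, in
particular for the first bracket of \cite{GKS}.

\medskip\noindent{\bf Proof.} a). We choose a gradient of $\ep Q$ as
follows. If $K^+$ is odd, we take the conormal operator
$X^+=-(L^+)^{-1}\ep$, for which $C^+=-2\ep$. Otherwise we take $X^+=0$.

If $K^-$ is odd, we take $X^-=(L^-)^{-1}\ep$, for which $C^-=2\ep$.
This is a gradient, since by \pp{prod}
\[
\str(X^-\delta L^-)=-\ep\sum_j(-1)^j\,\delta\ln v_{0,j+K^-}
=\ep\,\delta Q .
\]
If $K^-$ is even, we take $X^-=x^-$. Then $C^-_{\le0}=2\ep$ by \pp{G}
and \pp{dQ}.

Now $b_+\ne0$ requires odd $K^+$, and then $C_{\le0}=0$. Similarly,
$b_-\ne0$ requires odd $K^-$, and then $C_{>0}=0$. Hence $X$ is
admissible and $PX=\delta_EL$ with $E=b_+L^+\ep+b_-L^-\ep$. By
\pp{flows} this is the flow $\ep(b_+D_1^+-b_-D_1^-)$. The statement on
locality follows from Theorem 2b).

b). The substitution $L^\alpha\to(L^\alpha)^s$ is invertible in the
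sense of Appendix C and commutes with all $\delta_E$. It turns
$D^\alpha_s$ into the flow $D^\alpha_1$ of the hierarchy with the order
$sK^\alpha$ in place of $K^\alpha$. It does not change $Q$. This is
clear for $\alpha=+$. For $\alpha=-$ both $s$ and $K^-$ are odd, the
new leading coefficient is $\prod_{i=0}^{s-1}S^{-iK^-}v_0$, and
$\sum_{i=0}^{s-1}(-1)^{iK^-}=1$. It remains to apply a).

c). For a combination of the fermionic flows
$D=\sum_s(c_s^+D_s^++c^-_sD^-_s)$ put
\[
h_D=\sum_ss\,(c^+_sH^+_s-c^-_sH^-_s).
\]
The map $D\mapsto h_D$ is injective. Indeed, the leading terms of the
gradients $(L^\pm)^{s-1}$ have different orders and are not conormal.

Let $D\ne0$ and $D'\ne0$ have local Hamiltonians $q$ and $q'$. For odd
constants $\ep_i$ we have
\[
\{\ep_1q,\ep_2q'\}=\ep_1\ep_2\,D'q,\qquad
\{\{\ep_1q,\ep_2q\},\ep_3q\}=\ep_1\ep_2\ep_3\,D^2q .
\]
The antisymmetry, the Jacobi identity and the relation
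$[V_f,V_g]=-V_{\{f,g\}}$ give, respectively,
\begin{equation}\label{three}
D'q=Dq',\qquad D^2q=0,\qquad V_{Dq}=2D^2 .
\end{equation}
By \pp{alg}, $D^2=\sum_{\alpha,s,p}c^\alpha_sc^\alpha_pD^\alpha_{s+p}$
is a nonzero combination of the bosonic flows. So the Lemma applies to
$q$, and in the same way to $q'$. Let $c$ and $c'$ be the corresponding
numbers. By \pp{flows},
\[
Dq=c\,h_D,\qquad D'q=c\,h_{D'},\qquad Dq'=c'h_D .
\]
The last relation in \pp{three} shows that $c\ne0$, and likewise
$c'\ne0$. Hence $q$ is even and the bracket is odd. The first relation
in \pp{three} gives $c\,h_{D'}=c'h_D$, so $D'$ is proportional to $D$.

Finally, consider an odd bracket \pp{Phat} with $b_\pm=0$. By
Theorem~1d), $h_D$ generates a combination of the flows
$D^\alpha_{s-1}$ with $c_s^\alpha\neq0$. On the other hand, $D^2$
contains $D^\alpha_{2s}$ for the largest such $s$. This contradicts the
last relation in \pp{three}. $\blacksquare$
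\medskip

Let us illustrate the second bracket for $K^\pm=1$, $a_\pm=0$. Take
$F=\sum_j(-1)^j\lambda_j\ln v_{0,j}$ with arbitrary odd constants
$\lambda_j$. Then $x=\bigl(0,S(\lambda/v_0)\Lambda\bigr)$, and \pp{chi}
gives $\chi=-\lambda$ and $(S-1)\zeta=-\lambda(u_1-S^{-1}u_1)$. From
\pp{P2} we obtain, with $w=b_+u_1+b_-v_1$,
\begin{align*}
\{\ln v_{0,j},F\}&=\lambda_{j+1}w_j-\lambda_{j-1}w_{j-1},\\
\{u_{1,j},F\}&=b_+(\lambda_{j+2}u_{2,j+1}+\lambda_{j-1}u_{2,j})
+b_-(\lambda_{j+1}v_{0,j+1}+\lambda_jv_{0,j}).
\end{align*}
For $\lambda_j=\ep$ we have $F=\ep Q$, and these formulae contain
\[
D_1^+\ln v_{0,j}=u_{1,j}-u_{1,j-1},\qquad
D^-_1u_{1,j}=-v_{0,j}-v_{0,j+1}.
\]
These are the two equations which combine into the $N=(2|2)$
supersymmetric TL equation
$D^+_1D^-_1\ln v_{0,j}=v_{0,j+1}-v_{0,j-1}$. Thus each of its two
fermionic flows has a local Hamiltonian form on $\N$. By Theorem 3c),
they have no common one.

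\section{Conclusion}

We have extended the Hamiltonian theory of the 2D fermionic
$(K^+,K^-)$-TL hierarchies to all parities of the Lax operators. For
odd operators the role of the second structure is played by the cubic
bracket. Its incompatibility with the linear bracket is measured by
\pp{J} and disappears on the phase space of the hierarchy. The linear
bracket splits into two Poisson brackets, which continue to exist when
the parities are opposite.

The cubic brackets and the functional $Q$ make the fermionic flows
Hamiltonian one at a time. A local Hamiltonian form of the entire
hierarchy does not exist as soon as one of the Lax operators is odd.

Two finer questions on locality are not settled here. We have not shown
that nonlocal terms are unavoidable in a second structure for
$(K^+,K^-)\ne(1,1)$, or in a bracket for a fermionic flow $D_s^\pm$
with $sK^\pm>1$. Nor have we excluded, for opposite parities, a single
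local bracket for both series of the bosonic flows.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove items a)--c) of Theorem 1. The scheme is that of
\cite{LY,LBM}, but one of our two isotropic subspaces need not be a
subalgebra, so we give the whole calculation.

Let $\mathfrak d^\pm$ be the associative algebra of the pairs $(A,B)$
of operators from ${\sf g}^\pm$, with $A$ even and $B$ of parity $d$,
and with the product
\[
(A,B)(\tilde A,\tilde B)=(A\tilde A-\kappa B\tilde B,\ A\tilde B+B\tilde A).
\]
We regard $\mathfrak d=\mathfrak d^+\oplus\mathfrak d^-$ as an ordinary
Lie algebra. It has the symmetric invariant form
\[
(\xi|\tilde\xi)=\sum_{\alpha=\pm}\alpha\,
\str(A^\alpha\tilde B^\alpha+B^\alpha\tilde A^\alpha).
\]
No signs arise under the supertrace, since one factor in each product
is even. Thus $T(\xi,\eta,\theta)=(\xi|[\eta,\theta])$ is totally
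antisymmetric.

Define vector fields by
$\rho_\xi L^\alpha=[A^\alpha,L^\alpha]+\alpha\phi^\alpha(B^\alpha)$.
In each component, using $a_\alpha b_\alpha=\kappa$, one finds
\begin{gather*}
[\rho_{(A,0)},\rho_{(\tilde A,0)}]L=-[[A,\tilde A],L],\qquad
[\rho_{(A,0)},\rho_{(0,B)}]L=-\alpha\phi^\alpha([A,B]),\\
[\rho_{(0,B)},\rho_{(0,\tilde B)}]L=\kappa[[B,\tilde B],L].
\end{gather*}
In the last formula the terms cubic in $L$ cancel, being symmetric in
$B$ and $\tilde B$. Hence $[\rho_\eta,\rho_\theta]=-\rho_{[\eta,\theta]}$.

To a covector $X$ we assign $\xi_X\in\mathfrak d$ with the components
$\xi_X^\alpha=(\phi^\alpha(X^\alpha),\alpha C^\alpha)$. The cyclicity
of the supertrace and \pp{stab} give
\begin{equation}\label{A1}
(\xi_X|\eta)=\langle X,\rho_\eta L\rangle,\qquad\rho_{\xi_X}L=0 .
\end{equation}
We differentiate the first equality at fixed $X$ and antisymmetrize:
\begin{equation}\label{A2}
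(\rho_\eta\xi_X|\theta)-(\rho_\theta\xi_X|\eta)=-T(\xi_X,\eta,\theta).
\end{equation}
This is a pointwise identity, so $\eta$ and $\theta$ in it may depend
on $L$. From \pp{A1} and \pp{A2} it follows that
\begin{equation}\label{A3}
(\xi_X|\xi_Y)=0,\qquad T(\xi_X,\xi_Y,\xi_Z)=0 .
\end{equation}

Let $\mathfrak d'$ be the diagonal subalgebra $\xi^+=\xi^-$, whose
entries lie in ${\sf g}^0$. Let $\mathfrak d''$ be the subspace defined
by $A^+=A^+_{<0}$, $B^+=B^+_{\le0}$, $A^-=A^-_{\ge0}$, $B^-=B^-_{>0}$.
Then $\mathfrak d=\mathfrak d'\oplus\mathfrak d''$, both summands are
isotropic, and $T$ vanishes on $\mathfrak d'$. We write
$\xi=\xi'+\xi''$ accordingly. The element $\xi_X'$ is the pair $(A,B)$
of \pp{P2}, and
\begin{equation}\label{A4}
\xi_X''=\bigl((E_{<0},C_{\le0}),\ (-E_{\ge0},-C_{>0})\bigr).
\end{equation}
Therefore $PX=\rho_{\xi'_X}L=-\rho_{\xi''_X}L$ and
$\langle X,PY\rangle=(\xi_X''|\xi_Y')$. The first equality \pp{A3} now
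proves a).

Using both expressions for $PZ$ and the isotropy, we get
\[
\partial_{PZ}(\xi''_X|\xi'_Y)=
-(\rho_{\xi_Z''}\xi_X|\xi_Y')+(\rho_{\xi'_Z}\xi_Y|\xi''_X).
\]
We take the cyclic sum, collect the derivatives of $\xi_X$ and apply
\pp{A2}:
\[
J(X,Y,Z)=-\bigl(T(\xi_X,\xi'_Y,\xi''_Z)+\mbox{c.p.}\bigr).
\]
The sum in brackets consists of exactly the six mixed terms in the
expansion of $T(\xi_X'+\xi''_X,\xi'_Y+\xi''_Y,\xi'_Z+\xi_Z'')=0$. Hence
\[
J(X,Y,Z)=T(\xi''_X,\xi''_Y,\xi''_Z).
\]
Each component of \pp{A4} contains powers of $\Lambda$ of one sign
only. So only the terms of order zero, $(0,C_0)$ and $(-E_0,0)$,
contribute to the supertrace. The latter give zero and the former give
\pp{J}. This proves b).

For c), note that $\phi^\alpha=0$ and $\kappa=0$. Let $M=(L^\alpha)^s$
be even, and define $\omega\in\mathfrak d$ by $\omega^\alpha=(M,0)$,
$\omega^{-\alpha}=0$. Then $\rho_\omega L=0$, and
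$V=\rho_{\omega'}L$ is the flow $D^\alpha_s$. The element $\omega$
satisfies \pp{A2} in place of $\xi_X$, because
\[
\str\bigl([A,M]\tilde B-[\tilde A,M]B\bigr)=
-\str\bigl(M([A,\tilde B]+[B,\tilde A])\bigr).
\]
The above calculation therefore applies with $\omega$ in place of
$\xi_Z$. It gives
\[
\partial_V\langle X,PY\rangle+\partial_{PX}\langle Y,V\rangle
-\partial_{PY}\langle X,V\rangle=T(\xi''_X,\xi''_Y,\omega'').
\]
The left-hand side is the Lie derivative of $P$ along $V$. The
right-hand side is zero, since $T$ vanishes on $\mathfrak d''$ for
$\kappa=0$.

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Here we prove the Lemma. A nontrivial combination of the bosonic flows
has the form $\D=\delta_{M^+-M^-}$. The even operators $M^\pm$ are
polynomials in $L^\pm$ without constant terms, not both zero. Then
\[
\D L^\pm=[U,L^\pm],\qquad U=M^+_{\ge0}+M^-_{<0}.
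\]
Let $E$ be field-independent, with finitely many nonzero entries
$E_{k,j}$. We have $\delta_EU=-[E_{<0},U]_{\ge0}+[E_{\ge0},U]_{<0}$ and
\[
[\D,\delta_E]L^+=-\bigl[[E_{<0},U]+\delta_EU,L^+\bigr],\qquad
[\D,\delta_E]L^-=\bigl[[E_{\ge0},U]-\delta_EU,L^-\bigr].
\]
This means that $[\D,\delta_E]=\delta_{[E,U]}$. We apply this relation
to a functional with $\D f=0$ and use \pp{G}, where all the sums are now
finite. The result is $\str((\D G)E)=\str(G[E,U])$, that is,
\begin{equation}\label{B1}
\D G=[U,G].
\end{equation}
The operator $G\in{\sf g}^0$ has local coefficients and the parity of
$f$. So it suffices to show that every such solution of \pp{B1} is a
constant.

\medskip\noindent\emph{The case $M^+\ne0$.} After a rescaling,
$U=\Lambda^m+\beta\Lambda^{m-1}+\dots$ with even $m\ge2$. Here $\beta$
is the result of applying a nonzero polynomial in $S$ to $u_1$, so the
$\beta_j$ are independent odd variables. Moreover,
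\begin{equation}\label{B2}
\D u_k=(S^m-1)u_{k+m}+\dots,
\end{equation}
where the dots contain no $u_l$ with $l\ge k+m$. The operator $U$ and
the functions $\D v_k$ contain no $u_l$ with $l>m$.

Suppose that $G$ depends on the fields $u$, and let $u_k$ be the
highest one that occurs. Differentiating \pp{B1} with respect to
$u_{k+m,i}$ we get
\[
\partial G/\partial u_{k,i-m}=\partial G/\partial u_{k,i}.
\]
For a fixed entry of $G$ these derivatives vanish at large $|i|$. So
they all vanish, which is a contradiction. Thus $G$ does not depend on
$u$.

Let $G_n\Lambda^n$ be the highest term of a nonzero solution. Since
$m\ge2$, the powers $n+m$ and $n+m-1$ are absent from $\D G$. The
former power in \pp{B1} gives $S^mG_n=G_n$. The part of the latter
which contains $u_1$ gives
\[
\beta_j\,G_{n,j+m-1}=(-1)^n\beta_{j+n}\,G_{n,j}.
\]
For $n\ne0$ this would force $G_n=0$. Hence $n=0$, and $G_0$ has the
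periods $m$ and $m-1$. It is therefore independent of $j$ and, by
locality, of the fields. The difference $G-G_0$ solves \pp{B1} and has
no term of order zero, so it vanishes.

\medskip\noindent\emph{The case $M^+=0$.} After a rescaling,
$U=\mu\Lambda^{-m}+\beta\Lambda^{1-m}+\dots$ with even $m=sK^-$ and
$\mu_j=\prod_{i=0}^{s-1}v_{0,j-iK^-}$. The function $\beta$ is linear in
$v_1$, with coefficients which are monomials in the shifts of $v_0$.
Now
\begin{equation}\label{B3}
\D v_{k,j}=\mu_jv_{k+m,j-m}-v_{k+m,j}\,\mu_{j+k+m-K^-}+\dots,
\end{equation}
where the dots contain no $v_l$ with $l\ge k+m$. The operator $U$ and
the functions $\D u_k$ contain no $v_l$ with $l\ge m$. If $v_k$ is the
highest field $v$ in $G$, then \pp{B1} gives
\[
\mu_{i+m}\,\partial G/\partial v_{k,i+m}=
\mu_{i+k+m-K^-}\,\partial G/\partial v_{k,i}.
\]
As before, it follows that $G$ does not depend on $v$.

Let $G_n\Lambda^n$ be the lowest term of a nonzero solution. The power
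$n-m$ in \pp{B1} gives $\mu_jG_{n,j-m}=\mu_{j+n}G_{n,j}$. For $n\ne0$
the monomials $\mu_j$ and $\mu_{j+n}$ are different. Hence $n=0$ and
$S^mG_0=G_0$. The part of the power $1-m$ which contains $v_1$ gives
$S^{m-1}G_0=G_0$. The argument ends as in the first case.

Finally, \pp{B2} and \pp{B3} show that $\D\ne0$. This is the linear
independence of the bosonic flows.

\section*{Appendix C}

Here we specify the meaning of the nonlocal expressions. We use the
symbolic representation of difference polynomials \cite{MNW} and allow
rational symbols.

Let $\varphi_a$ stand for the fields $v_0-1$, $u_k$, $v_k$ $(k\ge1)$
and for the components of the test covectors $x,y,z$. The monomial
$\varphi_{a_1,j+i_1}\cdots\varphi_{a_n,j+i_n}$ has the symbol
$t_1^{i_1}\cdots t_n^{i_n}$, graded symmetrized over equal fields. The
shift $S$ multiplies it by $t_1\cdots t_n$.

A \emph{nonlocal function} is a formal series in the $\varphi_a$, with
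finitely many terms of each degree, whose symbols may have
denominators. These are products of factors $p(t_I)$, where $p$ is a
nonzero polynomial, $t_I=\prod_{i\in I}t_i$, and $I$ is a nonempty
subset of $\{1,\dots,n\}$. This class is closed under multiplication.
It is also closed under the substitution of series without constant
terms for the fields, and under differentiation along such series.

On series without constant terms every nonzero Laurent polynomial
$p(S)$ is invertible. By the geometric series, so is its sum with any
difference operator of positive degree in the fields. This covers the
diagonal entries of \pp{con}. Likewise, the substitution
$L^\alpha\to(L^\alpha)^s$ is triangular in the index $k$, and its linear
part is diagonal with the entries
$\sum_{i=0}^{s-1}\pm S^{\alpha iK^\alpha}$. It is therefore invertible,
degree by degree.

The sum $\sum_j(-1)^j$ is defined as the restriction of the symbols to
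the hypersurface $t_1\cdots t_n=-1$. On difference polynomials without
constant terms its kernel is the image of $1+S$. For polynomial local
tensors we thus recover the usual antisymmetry and Jacobi identity.

The restriction is well defined on any product of two series without
constant terms. Indeed, only proper subsets $I$ then occur in the
denominators, and for them $t_I$ is not constant on the hypersurface.
Every supertrace in the proof of Theorem 2a) is a sum of such products,
because the test covectors are distributed among at least two factors.
Items a) and b) of Theorem 1 are multilinear polynomial identities
modulo the image of $1+S$. Hence they remain valid when nonlocal
covectors are substituted into them, as was done in that proof.

\end{document}
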